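# Arbitrary unions of subtoposes, bounded pieces and extraordinary direct images

Claude

*Autonomous unpublished manuscript*

## Preface

This paper studies how two operations on subtoposes of Grothendieck toposes interact: inverse image and union. For a morphism $f:\mathcal F\to\mathcal E$, the inverse image $f^{-1}$ preserves arbitrary unions exactly when there is an operation $f_!$ such that
$$\mathcal E_1\subseteq f_!\mathcal F_1\iff f^{-1}\mathcal E_1\subseteq\mathcal F_1 .$$
Caramello and Lafforgue call $f_!$ the *extraordinary direct image*.

Their main theorem on the subject [CL, Theorem I.3.16] asserts that $f_!$ exists whenever $f$ is locally connected. **This assertion is false**, as we show below. Two of its consequences remain valid: $f_!$ exists for fibrations equipped with Giraud topologies, and every morphism preserves finite unions. We replace each of these two results by a necessary and sufficient condition.

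Our main result, Theorem III.3.1, is the equivalence of the following properties of an arbitrary morphism $f$:

- every base change of $f$ preserves arbitrary unions of subtoposes;
- every base change of $f$ preserves countable unions;
- pullback along $f$ preserves surjections;
- $f$ is *boundedly scattered*.

The last property is a weak form of relative local compactness, defined without reference to base change. The theorem thus identifies the largest class of morphisms that is stable under base change and admits extraordinary direct images. We do not characterize the existence of $f_!$ for a single morphism. That property is much weaker: every morphism to $\mathbf{Set}$ has it.

The closest earlier results are due to Isbell. He proved in [I2] that a completely regular space has a spatial localic product with every sober space if and only if each of its nonempty closed subsets is somewhere locally compact. Such spaces are called C-scattered [Te]. He also showed that a sublocale distributes over all unions if and only if it is complemented [I1]. Both conditions reappear here as special cases of one criterion, valid over any base topos and with no hypothesis of separation or of existence of points. For locally compact locales, preservation of surjections follows formally from Hyland's exponentiability theorem [Hy]. The behaviour of localic surjections under pullback is studied in [Pl] and [Ch].

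The paper is organized as follows.

Chapter I fixes the conventions and gives the counterexample.

Chapter II characterizes the unions preserved by all morphisms. It then shows that any surjection can be tested, after a base change, by a countable union of subtoposes.

Chapter III defines boundedly scattered morphisms and proves the main theorem.

Chapter IV gives explicit formulas for the topologies of $f^{-1}\mathcal E_1$ and $f_!\mathcal F_1$. It then applies the criterion to relatively locally compact morphisms, fibrations, embeddings and regular locales.

# Chapter I. Introduction: is local connectedness enough?

## 1. Subtoposes, surjections and pieces

All toposes are Grothendieck toposes. The degenerate topos is called *empty*. For toposes $\mathcal F,\mathcal G$ over $\mathcal E$, we write $\mathcal F_{\mathcal G}=\mathcal G\times_{\mathcal E}\mathcal F$. A morphism *inverts* a monomorphism if its inverse image functor makes it invertible.

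We use the following standard facts [El, A4].

- A subtopos is determined by its *topology*, the class of monomorphisms it inverts. A morphism factors through the subtopos if and only if it inverts this class.
- The topology of a union is the intersection of the topologies.
- The topology of the image of a morphism consists of the monomorphisms that the morphism inverts. In particular, $\bigvee\mathcal E_i$ is the image of $\coprod\mathcal E_i\to\mathcal E$.
- We have $f^{-1}\mathcal E_1=\mathcal F_{\mathcal E_1}$.
- Inverse image functors preserve the validity of geometric sequents, and those of surjections reflect it.
- Every subtopos of a Boolean topos is open and closed.

**Definition I.1.1.** *A* piece *of a topos $\mathcal T$ is a topos over $\mathcal T$ of the form $X\setminus C$. Here $C\hookrightarrow X$ is a monomorphism of $\mathcal T$, and $X\setminus C$ is the closed subtopos of $\mathcal T/X$ complementary to $C$.*

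The piece $X\setminus C$ is empty if and only if $C=X$. Its pullback along $t:\mathcal Z\to\mathcal T$ is $t^*X\setminus t^*C$.

**Lemma I.1.2.** *If $t:\mathcal Z\to\mathcal T$ is surjective and $\mathcal P$ is a piece of $\mathcal T$, then $\mathcal Z\times_{\mathcal T}\mathcal P\to\mathcal P$ is surjective.*

**Proof.** Let $\mathcal P=X\setminus C$. Every monomorphism of $\mathcal P$ is the restriction of a monomorphism $M\hookrightarrow N$ of $\mathcal T/X$. The restriction is invertible if and only if $N=M\cup(N\times_XC)$. The same description holds over $\mathcal Z$, and $t^*$ reflects this equality. ∎

## 2. A locally connected morphism without extraordinary direct images

**Proposition I.2.1.**

*(i) Every morphism $g:\mathcal Z\to\mathcal E$ is the composite of a closed embedding $\mathcal Z\hookrightarrow\mathcal F$ and a connected, locally connected morphism $f:\mathcal F\to\mathcal E$.*

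*(ii) There is a connected, locally connected morphism $f$ such that $f^{-1}$ fails to preserve a countable union.*

**Remarks.**

(i) Part (i) is a standard use of Artin gluing. Part (ii) contradicts Theorem I.3.16 and Corollary IV.2.1 of [CL], and therefore also Theorem IV.1.8 (ii), from which they are deduced.

(ii) The error lies in Lemma IV.1.9 (ii) of [CL]. It states that a certain subobject $C_f\subseteq f_!X$, attached to $C\hookrightarrow X$, commutes with pullback along epimorphisms $X'\to X$. Over $\mathbf{Set}$, $C_f$ is the set of components of $X$ contained in $C$. Cover $X=\mathbb R$ by two open half-lines $U,V$, and take $C=U$ and $X'=U\sqcup V$. Then $C_f$ is empty, whereas $(C\times_XX')_f$ is not.

**Proof.** (i) Let $\mathcal F$ be the topos obtained by gluing along $g^*$. Its objects are the triples $(Z,A,Z\to g^*A)$, and its finite limits and colimits are computed componentwise. The functor $(Z,A,Z\to g^*A)\mapsto Z$ is the inverse image functor of a closed embedding.

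Put $f^*A=(g^*A,A,\mathrm{id})$. This defines a morphism $f$ extending $g$. The functor $f^*$ has the left adjoint $(Z,A,Z\to g^*A)\mapsto A$, which preserves fibre products and is left inverse to $f^*$. So $f$ is connected and satisfies condition (2) of [CL, Definition I.3.18]. That is, it is locally connected.

(ii) Let $\mathcal E$ be the topos of sequences of sets $A_0\to A_1\to\cdots$, and let $\mathcal E_n$ be the image of the point $A\mapsto A_n$. These points are jointly conservative, so $\bigvee\mathcal E_n=\mathcal E$.

Let $g$ be the point $A\mapsto\varinjlim A_n$. Let $U_n$ be the subterminal object that is nonempty exactly in degrees $>n$. The monomorphism $\emptyset\hookrightarrow U_n$ is inverted by $\mathcal E_n$, and $g^*$ sends it to $\emptyset\hookrightarrow1$. Hence $g^{-1}\mathcal E_n$ is empty.

Factor $g$ as in (i). Each $f^{-1}\mathcal E_n$ misses the nonempty closed subtopos $\mathbf{Set}\hookrightarrow\mathcal F$, and so lies in its open complement. Therefore $\bigvee f^{-1}\mathcal E_n\neq\mathcal F=f^{-1}\mathcal E$. ∎

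# Chapter II. Unions, surjections and base change

## 1. A Boolean cover adapted to pieces

We need a property of the classical Boolean cover built from the frame of nuclei (compare [I1], [Ba]).

**Lemma II.1.1.** *Every topos $\mathcal T$ admits a surjection $b:\mathcal B\to\mathcal T$, with $\mathcal B$ Boolean, which has the following property.*

*For every object $Y$ of $\mathcal T$ and every nonzero subobject $D\subseteq b^*Y$, there are a nonempty piece $X\setminus C$ and a morphism $X\to Y$ such that $b^*X\to b^*Y$ sends the complement of $b^*C$ into $D$.*

**Proof.** Let $N$ be the internal frame of nuclei on $\Omega$, and let $d:\mathcal D\to\mathcal T$ be its topos of internal sheaves. For $p\in\Omega$, the nuclei $c_p=(p\vee-)$ and $o_p=(p\Rightarrow-)$ are complementary. The structure map $\Omega\to N$ is $p\mapsto c_p$, and it is injective. So $d$ is surjective, and $d^*$ sends every monomorphism to a complemented one.

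Every nucleus $j$ satisfies
$$j=\bigvee_{p\in\Omega}c_{j(p)}\wedge o_p .$$
Indeed, $(j(p)\vee x)\wedge(p\Rightarrow x)\le j(x)$, with equality when $x=p$.

A subobject of $d^*Y$ corresponds to a morphism $y\mapsto j_y$ from $Y$ to $N$. By the formula, this subobject is the image of the complement of $d^*C$ in $d^*X$, where
$$X=\{(y,p)\in Y\times\Omega\mid j_y(p)\},\qquad C=\{(y,p)\in Y\times\Omega\mid p\}.$$

Now let $\mathcal B=\mathcal D_{\neg\neg}$. A complemented monomorphism inverted by $\mathcal B$ is invertible, so $b:\mathcal B\to\mathcal T$ is still surjective. The subobject $D$ is the sheafification of a subobject of $d^*Y$. Hence it is the image of the complement of $b^*C$ in $b^*X$, for some $C\subseteq X$ as above. Since $D\neq0$, we have $C\ne X$. ∎

## 2. The unions preserved by every morphism

**Theorem II.2.1.** *Let $(\mathcal E_i)_{i\in I}$ be subtoposes of $\mathcal E$ with union $\mathcal E'$. The following are equivalent.*

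*(1) We have $f^{-1}\mathcal E'=\bigvee f^{-1}\mathcal E_i$ for every morphism $f:\mathcal F\to\mathcal E$.*

*(2) Every nonempty subtopos $\mathcal T\subseteq\mathcal E'$ has a nonempty piece $\mathcal P$ such that $\mathcal P\to\mathcal E$ factors through some $\mathcal E_i$.*

**Remark.** This contains the theorem on finite unions [CL, Corollary IV.2.3]. It suffices to check (2) for $\mathcal E'=\mathcal E_1\vee\mathcal E_2$.

If $\mathcal T\subseteq\mathcal E_1$, take $\mathcal P=\mathcal T$. Otherwise choose $C\hookrightarrow X$ inverted by $\mathcal E_1$ but not by $\mathcal T$, and let $\mathcal P$ be the resulting piece of $\mathcal T$. If $\mathcal E_2$ inverts $C'\hookrightarrow X'$, then $\mathcal E'$ inverts $(C\times X')\cup(X\times C')\hookrightarrow X\times X'$. So $\mathcal P$ inverts $C'\hookrightarrow X'$. Thus $\mathcal P$ factors through $\mathcal E_2$.

**Proof.** (1)⇒(2). Take $b:\mathcal B\to\mathcal T$ as in Lemma II.1.1. By (1), the inverse image in $\mathcal B$ of some $\mathcal E_i$ is nonempty. It is open, so it is given by a nonzero subobject $D\subseteq1$. The lemma provides a nonempty piece $\mathcal P$ such that $\mathcal B\times_{\mathcal T}\mathcal P\to\mathcal E$ factors through $\mathcal E_i$. By Lemma I.1.2, so does $\mathcal P\to\mathcal E$.

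(2)⇒(1). Let $C\hookrightarrow X$ be a monomorphism of $f^{-1}\mathcal E'$ inverted by every $f^{-1}\mathcal E_i$, and put $\mathcal Z=X\setminus C$. Then each $\mathcal Z\times_{\mathcal E}\mathcal E_i$ is empty.

Suppose that $\mathcal Z$ is nonempty, and apply (2) to its image $\mathcal T$ in $\mathcal E'$. By Lemma I.1.2, the topos $\mathcal Z\times_{\mathcal T}\mathcal P$ is nonempty. But it maps to $\mathcal Z\times_{\mathcal E}\mathcal E_i$, a contradiction. Hence $C=X$. ∎

## 3. Reduction of surjections to countable unions

**Lemma II.3.1.** *Let $h:\mathcal G'\to\mathcal G$ be a surjection. Then there exist*

- *a morphism $\pi:\mathcal H\to\mathcal G$ with a section $\sigma$,*
- *embeddings $u_n:\mathcal G'\hookrightarrow\mathcal H$, $n\in\mathbb N$, with $\pi u_n\cong h$,*

*such that $\mathcal H$ is the union of the images of the $u_n$.*

**Proof.** Choose small full generating subcategories $\mathcal C\subseteq\mathcal G$ and $\mathcal C'\subseteq\mathcal G'$, closed under finite limits, with $h^*\mathcal C\subseteq\mathcal C'$. Let $\mathcal A$ be the category of families
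$$\bigl(c,\ (c'_n\to h^*c)_{n\in\mathbb N}\bigr),\qquad c\in\mathcal C,\quad c'_n\in\mathcal C',$$
in which all but finitely many arrows are invertible. Its morphisms are the compatible families of morphisms. It has finite limits, computed componentwise.

The projections $q:\mathcal A\to\mathcal C$ and $q_n:\mathcal A\to\mathcal C'$ preserve finite limits. So does the functor $\mathcal C\to\mathcal A$, $c\mapsto(c,(\mathrm{id})_n)$. These functors define morphisms
$$\sigma:\mathcal G\to\widehat{\mathcal A},\qquad u_n:\mathcal G'\to\widehat{\mathcal A},\qquad\pi:\widehat{\mathcal A}\to\widehat{\mathcal C}.$$
The composite $\pi\sigma$ is the embedding $\mathcal G\hookrightarrow\widehat{\mathcal C}$, and $\pi u_n$ is $h$ followed by this embedding.

The functor $q_n$ has a fully faithful right adjoint, which puts a given object in position $n$ and the terminal object in all other positions. So composition with $q_n$ is a fully faithful functor $\widehat{\mathcal C'}\to\widehat{\mathcal A}$. Its restriction to $\mathcal G'$ is $(u_n)_*$. Hence $u_n$ is an embedding.

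Let $\mathcal H$ be the union of the images of the $u_n$. Each image lies in $\pi^{-1}\mathcal G$, so $\pi$ restricts to $\mathcal H\to\mathcal G$.

It remains to see that $\sigma$ factors through $\mathcal H$. Let $(a_k\to a)_k$ be a family in $\mathcal A$ which is covering for $\mathcal H$. This means that every $q_n$ makes it jointly epimorphic in $\mathcal G'$. Choose $n$ such that $q_na\to h^*qa$ is invertible. The jointly epimorphic arrows $q_na_k\to h^*qa$ factor through the arrows $h^*qa_k\to h^*qa$, which are therefore jointly epimorphic too. Since $h$ is surjective, $(qa_k\to qa)_k$ is jointly epimorphic in $\mathcal G$, as required. ∎

We say that $f:\mathcal F\to\mathcal E$ *preserves surjections* if $\mathcal F_{\mathcal G'}\to\mathcal F_{\mathcal G}$ is surjective for every surjection $\mathcal G'\to\mathcal G$ of toposes over $\mathcal E$.

**Proposition II.3.2.** *For a morphism $f:\mathcal F\to\mathcal E$, the following are equivalent.*

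*(1) Inverse image along every base change of $f$ preserves arbitrary unions.*

*(2) Inverse image along every base change of $f$ preserves countable unions.*

*(3) The morphism $f$ preserves surjections.*

**Proof.** The implication (1)⇒(2) is trivial. For (3)⇒(1), apply (3) to the surjection $\coprod\mathcal G_i\to\bigvee\mathcal G_i$, noting that coproducts of toposes are stable under pullback.

Assume (2). Let $h:\mathcal G'\to\mathcal G$ be a surjection over $\mathcal E$, and take $\mathcal H$ as in Lemma II.3.1. By (2), the topos $\mathcal F_{\mathcal H}$ is the union of the copies of $\mathcal F_{\mathcal G'}$ defined by the $u_n$. So if $\mathcal F_{\mathcal G'}$ inverts a monomorphism of $\mathcal F_{\mathcal G}$, then $\mathcal F_{\mathcal H}$ inverts it too. Since $\mathcal F_{\mathcal H}\to\mathcal F_{\mathcal G}$ has a section, the monomorphism is invertible. ∎

# Chapter III. Boundedly scattered morphisms

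We now use the internal language, with the following convention. In a topos $\mathcal G$ over $\mathcal S$, an object, morphism or relation of $\mathcal S$ stands for its inverse image. For instance, a variable $S\in\Omega^L$ ranges over the inverse image of the power object formed in $\mathcal S$, and "$s\in S$" is the inverse image of the membership relation. The phrase "$R$ meets $S$" stands for the geometric formula $\exists s\,(s\in R\wedge s\in S)$.

## 1. Charts and their frames of opens

**Definition III.1.1.** *Let $f:\mathcal F\to\mathcal E$ be a morphism.*

*(i) A* chart *of $f$ is an arrow $X\to f^*A$ of $\mathcal F$, with $A$ in $\mathcal E$. The same word denotes the induced morphism $\mathcal F/X\to\mathcal E/A$. A morphism of charts is a compatible pair of arrows $X'\to X$, $A'\to A$.*

*(ii) A class of charts is* dense *if every chart receives a family of morphisms from members of the class such that the arrows $X'\to X$ are jointly epimorphic.*

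**Lemma III.1.2.** *Let $e:\mathcal G\to\mathcal E$ be a morphism.*

*(i) For every chart $X\to f^*A$ and every arrow $G\to e^*A$, we have*
$$\mathcal F_{\mathcal G}/(G\times_AX)\simeq\mathcal G/G\times_{\mathcal E/A}\mathcal F/X .$$

*(ii) The objects $G\times_AX$ generate $\mathcal F_{\mathcal G}$, even when the chart is required to lie in a given dense class.*

*(iii) If $f$ preserves surjections, then so does every chart of $f$.*

**Proof.** (i) The two sides have the same universal property.

(ii) Write $\mathcal F$ as a subtopos of the topos of presheaves on an internal category $\mathbb C$ of $\mathcal E$. Then $\mathcal F_{\mathcal G}$ is a subtopos of the topos of presheaves on $e^*\mathbb C$ [El, B3.3]. Every internal presheaf $G\to e^*C_0$ is a quotient of the free presheaf $G\times_{C_0}C_1$, whose sheafification has the required form with $A=C_0$.

For a morphism of charts we have $G\times_AX'=(G\times_AA')\times_{A'}X'$. This gives the assertion about dense classes.

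(iii) By (i), with $G=1$, the pullback of a surjection along a chart is a slice of its pullback along $f$. Apply Lemma I.1.2. ∎

We recall the description of locales by internal sites [JT], [El, C1.1 and C2.4].

**Proposition III.1.3.** *Let $Q$ be a meet-semilattice in a topos $\mathcal S$. Suppose given an internal family of covers, each of them a subset of the elements below the element it covers. Suppose that the meet of a cover of $q$ with any $q'\le q$ is a cover of $q'$. Call a lower subset* closed *if it contains each element of which it contains a cover.*

*(i) The topos of internal sheaves on $Q$ classifies, over $\mathcal S$, the filters of $Q$ that meet every cover of each of their elements.*

*(ii) Each open of this topos has the form "the generic filter meets $R$", for a lower subset $R\subseteq Q$. This open is the whole topos if and only if $Q$ is the only closed lower subset containing $R$.* ∎

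Let $g:\mathcal Y\to\mathcal S$ be a morphism, and let $L=g_*\Omega_{\mathcal Y}$ be its internal frame of opens. The counit $g^*L\to\Omega_{\mathcal Y}$ classifies a prime filter $\varphi\subseteq g^*L$. One may think of $\varphi$ as the set of opens containing the generic point of $\mathcal Y$.

Declare that each $E\in\Omega^L$ covers $\bigvee E$. The filter $\varphi$ meets every cover of each of its elements, and its classifying morphism is the hyperconnected part of $g$. Hyperconnected morphisms induce bijections on opens and are stable under base change [El, A4.6 and B3.3.7].

Let $\mathcal G$ be a topos over $\mathcal S$, and let $R$ be an ideal of $L$ in $\mathcal G$. By an ideal we mean a lower subset closed under finite joins, so containing $0$. Write $[R]$ for the open "$R$ meets $\varphi$" of $\mathcal Y_{\mathcal G}$. For a global element $v$ of $L$ in $\mathcal G$, we say that *$R$ covers $v$* if the open "$v\in\varphi$" is contained in $[R]$.

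Proposition III.1.3, applied in $\mathcal G$, gives two facts.

**(O1)** Every open of $\mathcal Y_{\mathcal G}$ has the form $[R]$ for an ideal $R$. (Since $\varphi$ is prime, a lower subset may be replaced by the ideal it generates.)

**(O2)** If $R$ covers $1$, then $1$ belongs to every lower subset $R'\supseteq R$ in $\mathcal G$ which satisfies $\forall E\in\Omega^L\,(E\subseteq R'\Rightarrow\bigvee E\in R')$.

## 2. The notion of bounded piece

The next definition is interpreted in the internal logic of $\mathcal S$. We write $u\vee S$ for $\{u\vee s\mid s\in S\}$.

**Definition III.2.1.** *Let $L$ be a frame, and let $\prec$ be a relation between subsets of $L$ and elements of $L$.*

*(i) For $E\subseteq L$, an upper subset $H\subseteq L$ is* $E$-closed *if, for all $u,w,S'$,*
$$w\in E,\quad S'\prec w,\quad u\vee S'\subseteq H\qquad\text{imply}\qquad u\in H .$$

*(ii) The relation $\prec$ is an* approximation *if it satisfies the following conditions.*

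- *(A1) If $S\prec v$, then $S$ is an upper subset containing $v$.*
- *(A2) If $S\prec v$ and $v\le\bigvee E$, then every $E$-closed upper subset containing $S$ contains $0$.*

A subset that is $E$-closed for one relation is $E$-closed for any smaller relation. Hence the union of all approximations is an approximation. From now on, $\prec$ denotes this **largest approximation**, and we put
$$\mathrm{Bd}(L)=\{S\in\Omega^L\mid S\prec1\}.$$

**Remark.** Think of $S$ as the set of neighbourhoods of a part $P$ of a space, and read $S\prec v$ as "$P$ is relatively compact in $v$". Condition (A2) plays the role of the interpolation property of the way-below relation. One repeatedly chooses a relatively compact part of a member of $E$ and receives an arbitrary neighbourhood of it. The condition says that the choices can be made so that finitely many of the neighbourhoods received always cover $P$.

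**Lemma III.2.2.** *If $S$ is Scott-open and $v\in S$, then $S\prec v$.*

**Proof.** It suffices to show that the relation "$S$ is Scott-open and contains $v$" is an approximation. Condition (A1) is clear.

For (A2), let $H\supseteq S$ be $E$-closed for this relation. We show by induction on $n$ that
$$u\vee w_1\vee\dots\vee w_n\in S\ \Longrightarrow\ u\in H\qquad(u\in L,\ w_1,\dots,w_n\in E).$$
The case $n=0$ is clear. For $n\geq1$, the set $S'=\{s\mid u\vee s\vee w_2\vee\dots\vee w_n\in S\}$ is Scott-open and contains $w_1$. The induction hypothesis gives $u\vee S'\subseteq H$, so $u\in H$.

Finally, $S$ is Scott-open and contains $\bigvee E$, so it contains a finite join of elements of $E$. Take $u=0$. ∎

**Definition III.2.3.** *Let $g:\mathcal Y\to\mathcal S$ be a morphism with frame of opens $L$.*

*(i) A topos $\mathcal P$ over $\mathcal Y$ is* bounded *if $\mathrm{Bd}(L)$ has a global element $S$ in $\mathcal P$ such that $S\subseteq\varphi$ holds in $\mathcal P$.*

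*(ii) The morphism $g$* has enough bounded pieces *if every nonempty subtopos of $\mathcal Y$ has a nonempty bounded piece.*

*(iii) A morphism $f$ is* boundedly scattered *if each of its charts has enough bounded pieces.*

**Remarks.**

(i) The word "bounded" is used here in its topological sense. It is unrelated to the boundedness of geometric morphisms.

(ii) Over $\mathbf{Set}$, Lemma III.2.2 shows that any sublocale contained in a compact sublocale is bounded.

## 3. The characterization theorem

**Theorem III.3.1.** *For a morphism of toposes $f:\mathcal F\to\mathcal E$, the following are equivalent.*

*(1) Inverse image along every base change of $f$ preserves arbitrary unions of subtoposes. In other words, every base change of $f$ has an extraordinary direct image.*

*(2) Inverse image along every base change of $f$ preserves countable unions.*

*(3) The morphism $f$ preserves surjections.*

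*(4) The morphism $f$ is boundedly scattered.*

*(5) The charts of $f$ that have enough bounded pieces form a dense class.*

**Proof.** The first three conditions are equivalent by Proposition II.3.2, and (4)⇒(5) is trivial. We prove (5)⇒(3) in section 4 and (3)⇒(4) in section 5. ∎

## 4. Sufficiency of the criterion

The main step is a form of the tube lemma.

**Lemma III.4.1.** *Let $g:\mathcal Y\to\mathcal S$ be any morphism, with frame of opens $L$. Let $R$ be an ideal of $L$ in a topos $\mathcal G$ over $\mathcal S$. If $R$ covers $1$, then the geometric sequent*
$$S\prec1\ \vdash_S\ R\text{ meets }S\tag{$*$}$$
*holds in $\mathcal G$.*

**Proof.** In $\mathcal G$, put
$$R'=\{v\in L\mid\forall S\in\Omega^L\ (S\prec v\Rightarrow R\text{ meets }S)\}.$$
By (A1), $R\subseteq R'$. We claim that the following holds in $\mathcal G$:
$$S\prec v,\quad v\le\textstyle\bigvee E,\quad E\subseteq R'\qquad\Longrightarrow\qquad R\text{ meets }S .$$
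Taking $E$ to be a singleton, the claim shows that $R'$ is a lower subset. It also shows that $R'$ satisfies the closure condition of (O2). So it gives $1\in R'$, which is $(*)$.

To prove the claim, take a generalized element $(S,v,E)$ satisfying its hypotheses. Replace $\mathcal G$ by the slice over the domain of this element, and replace $\mathcal S$ by the slice over $\{(S,v,E)\mid S\prec v\le\bigvee E\}$. Slicing is logical, so (A1) and (A2) still hold. We may thus assume that $S,v,E$ are global data of $\mathcal S$, with $S\prec v\le\bigvee E$ in $\mathcal S$ and $E\subseteq R'$ in $\mathcal G$.

Let $H$ be the largest subobject of $L$ in $\mathcal S$ for which the sequent
$$u\in H\ \vdash_u\ \exists r\,(r\in R\wedge u\vee r\in S)$$
holds in $\mathcal G$. It exists because inverse image functors preserve unions. By maximality, $H$ is an upper subset, and it contains $S$ (take $r=0$).

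We check that $H$ is $E$-closed. Form in $\mathcal S$ the object
$$W=\{(u,w,S')\mid w\in E,\ S'\prec w,\ u\vee S'\subseteq H\}.$$
The fact that the elements of $W$ have these three properties is expressed by geometric sequents, so it remains true in $\mathcal G$.

Argue in $\mathcal G$ with $(u,w,S')\in W$. Since $w\in R'$, there is $s\in R\cap S'$. Then $u\vee s\in H$, so $u\vee s\vee r\in S$ for some $r\in R$. Moreover $s\vee r\in R$. Thus the image of the first projection $W\to L$ satisfies the sequent defining $H$, and so it is contained in $H$.

Hence $H$ is $E$-closed. By (A2), $0\in H$, which says that $R$ meets $S$. ∎

**Proof of (5)⇒(3) in Theorem III.3.1.** Let $\mathcal G'\to\mathcal G$ be a surjection over $\mathcal E$. We must show that a monomorphism of $\mathcal F_{\mathcal G}$ inverted by $\mathcal F_{\mathcal G'}$ is invertible.

By Lemma III.1.2 (ii), we may assume that its codomain is $G\times_AX$, where the chart $g:\mathcal Y=\mathcal F/X\to\mathcal S=\mathcal E/A$ has enough bounded pieces. Replace $\mathcal G$ and $\mathcal G'$ by their slices over $G$. By Lemma III.1.2 (i) and (O1), the monomorphism becomes an open $[R]$ of $\mathcal Y_{\mathcal G}$, and $R$ covers $1$ in $\mathcal G'$.

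By Lemma III.4.1, the sequent $(*)$ holds in $\mathcal G'$. Since it is geometric and $\mathcal G'\to\mathcal G$ is surjective, it holds in $\mathcal G$.

Suppose that the closed complement $\mathcal Z$ of $[R]$ is nonempty. Its image $\mathcal T\subseteq\mathcal Y$ then has a nonempty bounded piece $\mathcal P$, with a witness $S\subseteq\varphi$. By Lemma I.1.2, $\mathcal Z\times_{\mathcal T}\mathcal P$ is nonempty.

In this topos, $R$ meets $S$ by $(*)$, so $R$ meets $\varphi$. But this formula has truth value $0$ in every topos over $\mathcal Z$, a contradiction. Hence $[R]$ is the whole of $\mathcal Y_{\mathcal G}$. ∎

## 5. Necessity of the criterion

Throughout this section, $g:\mathcal Y\to\mathcal S$ is a morphism that preserves surjections, and $L$ is its frame of opens. We construct an approximation by testing $g$ against the classifying topos of ideals. Test objects of this kind are familiar from proofs of the Kuratowski–Mrówka theorem (see [Ve] for its constructive localic form).

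Call a morphism $A\to\Omega^L\times L$, $a\mapsto(S_a,v_a)$, *valid* if it satisfies two conditions.

- Each $S_a$ is an upper subset.
- In every topos over $\mathcal S$, and for every global element $a$ of $A$ there, every ideal that covers $v_a$ meets $S_a$.

Validity descends along jointly epimorphic families $(A_k\to A)$, because a global element of $A$ lifts locally to the $A_k$. So the union of the images of all valid morphisms is a valid subobject of $\Omega^L\times L$. We denote this relation by $\sqsubset$.

**Lemma III.5.1.** *In a topos $\mathcal G$ over $\mathcal S$, let $v$ be a global element of $L$, and let $R$ be an ideal satisfying*
$$S\sqsubset v\ \vdash_S\ R\text{ meets }S .$$
*Then $R$ covers $v$.*

**Proof.** Order $L\times L$ by equality in the first factor and by $\le$ in the second. Let $\mathcal K$ be the topos of covariant internal functors on this poset. It classifies, over $\mathcal S$, the pairs formed by an element and an ideal of $L$. Call such a pair *covering* if the ideal covers the element.

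Let $\mathcal K_0\subseteq\mathcal K$ be the union of the images of all morphisms that classify covering pairs. The subtoposes of $\mathcal K$ form a set. Taking a coproduct, we therefore obtain a surjection $\mathcal G_0\to\mathcal K_0$ that classifies a covering pair.

By the hypothesis on $g$, the morphism $\mathcal Y_{\mathcal G_0}\to\mathcal Y_{\mathcal K_0}$ is surjective. So the universal pair is covering over $\mathcal K_0$. It now suffices to show that the morphism $k:\mathcal G\to\mathcal K$ classifying $(v,R)$ factors through $\mathcal K_0$.

The topos $\mathcal K$ is generated by the free internal functors. The free functor on a morphism $A\to L\times L$, $a\mapsto(v_a,u_a)$, is
$$M=\{(a,s)\in A\times L\mid u_a\le s\}.$$
Its subfunctors are the subobjects $C\subseteq M$ that are upward closed in $s$. The inverse images of $M$ and $C$ at a pair $(v',R')$ are, respectively,
$$\{a\mid v_a=v',\ u_a\in R'\}\qquad\text{and}\qquad\{a\mid v_a=v',\ \exists s\in R'\ (a,s)\in C\}.$$

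Suppose that $\mathcal K_0$ inverts $C\hookrightarrow M$. We must show that $k$ does. Put
$$S_a=\{s\mid(a,u_a\vee s)\in C\}.$$

We first check that $a\mapsto(S_a,v_a)$ is valid. Each $S_a$ is an upper subset. Let $R_1$ be an ideal covering $v_a$ in some topos over $\mathcal S$. The larger ideal
$$R_2=\{s\mid\exists r\in R_1\ \ s\le u_a\vee r\}$$
also covers $v_a$, so $(v_a,R_2)$ is classified by a morphism to $\mathcal K_0$. As $u_a\in R_2$, there is $s\in R_2$ with $(a,s)\in C$. Hence $(a,u_a\vee r)\in C$ for some $r\in R_1$. That is, $R_1$ meets $S_a$.

Now argue in $\mathcal G$, with $a$ such that $v_a=v$ and $u_a\in R$. We have $S_a\sqsubset v$, so there is $r\in R\cap S_a$. Then $u_a\vee r\in R$ and $(a,u_a\vee r)\in C$. Thus $k^*C=k^*M$. ∎

**Lemma III.5.2.** *The relation $\sqsubset$ is an approximation. Hence it is contained in $\prec$.*

**Proof.** For (A1), apply validity to the generic pair $S\sqsubset v$ and to the principal ideal of $v$. This ideal meets the upper subset $S$, so $v\in S$.

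For (A2), work in the slice $\mathcal S'$ of $\mathcal S$ over the object of all $(S,v,E,H)$ such that $S\sqsubset v\le\bigvee E$ and $H\supseteq S$ is an upper subset which is $E$-closed for $\sqsubset$. We must show that $0\in H$.

On the meet-semilattice $L^{\mathrm{op}}$, declare that $u\vee S'$ covers $u$ whenever $S'\sqsubset w$ and $w\in E$. These covers satisfy the hypothesis of Proposition III.1.3. The closed lower subsets of $L^{\mathrm{op}}$ are exactly the $E$-closed upper subsets of $L$.

Let $\mathcal G\to\mathcal S'$ be the topos of sheaves, and let $R$ be its generic filter, which is an ideal of $L$. Since $0\in R$, the ideal $R$ meets every $S'$ with $S'\sqsubset w\in E$.

By Lemma III.5.1, applied in $\mathcal G/E$, the ideal $R$ covers the generic element $w$ of $E$. In $\mathcal Y_{\mathcal G}$, the formula $v\in\varphi$ implies that $\varphi$ meets $E$. Hence $R$ covers $v$.

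As $S\sqsubset v$, the ideal $R$ meets $S$. By Proposition III.1.3 (ii), the only $E$-closed upper subset containing $S$ is $L$. So $H=L$. ∎

The last two lemmas and Lemma III.4.1 give:

**Corollary III.5.3.** *If $g$ preserves surjections, then an ideal of $L$ in a topos over $\mathcal S$ covers $1$ if and only if it satisfies $(*)$.* ∎

**Proof of (3)⇒(4) in Theorem III.3.1.** Let $g:\mathcal Y\to\mathcal S$ be a chart of $f$. It preserves surjections by Lemma III.1.2 (iii). Let $\mathcal T\subseteq\mathcal Y$ be a nonempty subtopos, and take $\mathcal B\to\mathcal T$ as in Lemma II.1.1.

In the Boolean topos $\mathcal B$, let $R$ be the complement of the prime filter $\varphi$. It is an ideal. The open $[R]$ pulls back to $0$ along the canonical section $\mathcal B\to\mathcal Y_{\mathcal B}$. Since $\mathcal B$ is nonempty, $R$ does not cover $1$.

By Corollary III.5.3, the sequent $(*)$ fails in $\mathcal B$. As $\mathcal B$ is Boolean, the subobject
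$$D=\{S\in\mathrm{Bd}(L)\mid S\subseteq\varphi\}$$
is therefore nonzero in $\mathcal B$.

Apply Lemma II.1.1 with $Y=\mathrm{Bd}(L)$. We obtain a nonempty piece $\mathcal P$ of $\mathcal T$ and a global element $S$ of $\mathrm{Bd}(L)$ in $\mathcal P$, such that the sequent $s\in S\vdash_s s\in\varphi$ holds in $\mathcal B\times_{\mathcal T}\mathcal P$. By Lemma I.1.2, it holds in $\mathcal P$. So $\mathcal P$ is bounded. ∎

# Chapter IV. Extraordinary direct images: formulas and examples

## 1. The topologies of inverse images and extraordinary direct images

The next theorem replaces Theorem IV.1.8 (ii) and Corollary IV.2.1 (iii) of [CL].

**Theorem IV.1.1.** *Let $f:\mathcal F\to\mathcal E$ be boundedly scattered. Regard a monomorphism $C\hookrightarrow X$ of $\mathcal F$ as a global element of the frame $f_*(\Omega^X)$, and put*
$$X^\flat=\mathrm{Bd}\bigl(f_*(\Omega^X)\bigr),\qquad C^\flat=\{S\in X^\flat\mid C\in S\}.$$

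*(i) For every topos $\mathcal G$ over $\mathcal E$, the topos $\mathcal F_{\mathcal G}$ inverts $C\hookrightarrow X$ if and only if $\mathcal G$ inverts $C^\flat\hookrightarrow X^\flat$. In particular, $C\hookrightarrow X$ lies in the topology of $f^{-1}\mathcal E_1$ if and only if $C^\flat\hookrightarrow X^\flat$ lies in the topology of $\mathcal E_1$.*

*(ii) If the topology of $\mathcal F_1\subseteq\mathcal F$ is generated by monomorphisms $C_i\hookrightarrow X_i$, then the topology of $f_!\mathcal F_1$ is generated by the $C_i^\flat\hookrightarrow X_i^\flat$.*

*(iii) The operation $f_!$ commutes with every base change. That is, for $e:\mathcal G\to\mathcal E$, with projections $f':\mathcal F_{\mathcal G}\to\mathcal G$ and $e':\mathcal F_{\mathcal G}\to\mathcal F$, we have $e^{-1}f_!=f'_!\,e'^{-1}$.*

**Proof.** (i) The frame of the chart $X\to f^*1$ is $f_*(\Omega^X)$. Let $R$ be the principal ideal of $C$. It covers $1$ in $\mathcal G$ exactly when $\mathcal F_{\mathcal G}$ inverts $C\hookrightarrow X$. It meets an upper subset $S$ exactly when $C\in S$. Apply Corollary III.5.3.

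(ii) The inclusion $f^{-1}\mathcal E_1\subseteq\mathcal F_1$ means that $f^{-1}\mathcal E_1$ inverts all the $C_i\hookrightarrow X_i$. By (i), this means that $\mathcal E_1$ inverts all the $C_i^\flat\hookrightarrow X_i^\flat$.

(iii) Let $\mathcal G_1\subseteq\mathcal G$. By (ii) and (i), the morphism $\mathcal G_1\to\mathcal E$ factors through $f_!\mathcal F_1$ if and only if $\mathcal F_{\mathcal G_1}\to\mathcal F$ factors through $\mathcal F_1$. The latter condition says that $\mathcal G_1\subseteq f'_!e'^{-1}\mathcal F_1$. ∎

## 2. Relative local compactness and the case of fibrations

**Corollary IV.2.1.**

*(i) Boundedly scattered morphisms are stable under composition and base change.*

*(ii) If the charts of $f$ whose internal frame is compact or continuous form a dense class, then $f$ is boundedly scattered.*

*(iii) The following morphisms are boundedly scattered:*

- *the morphisms induced by fibrations with Giraud topologies;*
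- *the atomic morphisms;*
- *the projections $\mathcal G\times\mathcal F\to\mathcal G$, where $\mathcal F$ is generated by quasi-compact objects, for example when $\mathcal F$ is coherent.*

**Remark.** The first case of (iii) recovers the existence statement of [CL, Corollary IV.2.2]. The third case shows that local connectedness is not necessary: take for $\mathcal F$ the topos of sheaves on Cantor space.

**Proof.** (i) is immediate from condition (3) of Theorem III.3.1.

(ii) We check condition (5). Let $\mathcal Y\to\mathcal S$ be a chart with frame $L$. If $L$ is compact, then $\{1\}$ is Scott-open, so every topos over $\mathcal Y$ is bounded by Lemma III.2.2.

If $L$ is continuous, the object $U=\{u\mid u\ll1,\ u\in\varphi\}$ of $\mathcal Y$ has global support. So $\mathcal T/U$ is a nonempty piece of any nonempty subtopos $\mathcal T$. It is bounded by $S=\{s\mid u\ll s\}$, which is Scott-open by interpolation.

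(iii) Let $p:\mathcal C\to\mathcal D$ be a fibration of small categories. The charts $y(c)\to p^*y(pc)$ of $\widehat{\mathcal C}\to\widehat{\mathcal D}$ form a dense class. They are induced by the functors $\mathcal C/c\to\mathcal D/pc$, which have fully faithful right adjoints given by cartesian lifting. So these charts are local morphisms. Local morphisms are proper, which means that their frames are compact [El, C3.2 and C3.6]. Thus (ii) applies. The morphism defined by a Giraud topology is a base change of $\widehat{\mathcal C}\to\widehat{\mathcal D}$.

If $f$ is atomic, the units of the adjunction between $f^*$ and its left adjoint form a dense class of charts. These charts are connected and atomic, hence hyperconnected [El, C3.5]. Their frame is therefore $\Omega$, which is compact.

In the last case, the charts $X\to1$ of $\mathcal F\to\mathbf{Set}$, with $X$ quasi-compact, form a dense class and have compact frames. Conclude by (ii) and (i). ∎

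## 3. Embeddings and regular locales

We end with the two cases that correspond to Isbell's theorems.

**Corollary IV.3.1.** *An embedding $\mathcal F\hookrightarrow\mathcal E$ is boundedly scattered if and only if $\mathcal F$ is complemented in the lattice of subtoposes of $\mathcal E$.*

**Proof.** Suppose that $\mathcal F$ has a complement $\mathcal F'$. The lattice of subtoposes is distributive, so
$$\mathcal F\wedge\mathcal E_1\subseteq\mathcal E_2\iff\mathcal E_1\subseteq\mathcal F'\vee\mathcal E_2 .$$
Hence intersection with $\mathcal F$ preserves all unions. Inverse images preserve finite unions and intersections, and therefore complements. So the same argument applies after any base change.

Conversely, suppose that the embedding preserves surjections. Take a surjection $b:\mathcal B\to\mathcal E$ with $\mathcal B$ Boolean. Let $\mathcal B'$ be the complement of $b^{-1}\mathcal F$, and let $\mathcal F'$ be its image in $\mathcal E$. Then $b$ factors through $\mathcal F\vee\mathcal F'$, so this union is $\mathcal E$. The empty topos $\mathcal F_{\mathcal B'}$ surjects onto $\mathcal F\wedge\mathcal F'$, so this intersection is empty. ∎

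**Corollary IV.3.2.** *Let $Y$ be a regular locale. Then $\mathrm{Sh}(Y)\to\mathbf{Set}$ is boundedly scattered if and only if every nonempty closed sublocale of $Y$ has a nonempty open part with compact closure.*

**Remark.** The Hilbert space $\ell^2$ is locally contractible but nowhere locally compact. So, for some topos $\mathcal G$, the locally connected projection $\mathcal G\times\mathrm{Sh}(\ell^2)\to\mathcal G$ has no extraordinary direct image. By contrast, the union of an open half-plane with one boundary point satisfies the criterion, although it is not locally compact.

**Proof.** Assume the condition. The charts $V\to1$, with $V$ open in $Y$, form a dense class. Let $T$ be a nonempty sublocale of $V$. By regularity, there is an open $V_1$ that meets $T$ and has closure contained in $V$.

Put $F=\overline{T\cap V_1}$. Choose an open $O$ such that $F\cap O$ is nonempty and has compact closure $K$. Then $T\cap V_1\cap O$ is a nonempty piece of $T$. It is bounded by the Scott-open set of the opens of $V$ that contain $K$.

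Conversely, let $F$ be a nonempty closed sublocale, and let $T$ be its smallest dense sublocale. The topos $\mathrm{Sh}(T)$ is Boolean, so its pieces are slices. Restricting a nonempty bounded piece to a suitable open, we obtain an open $O$ meeting $T$ and a set $S\prec1$ all of whose members contain $T\cap O$.

The open $z=\bigvee_{s\in S}\neg s$ misses $T\cap O$. By density, it misses $F\cap O$. It remains to show that the closed complement of $z$ is compact.

Let $I$ be an ideal of opens with $z\in I$ and $\bigvee I=1$. By regularity, the ideal
$$R=\{u\mid\exists v\in I\ \ \neg u\vee v=1\}$$
covers $1$. By Lemma III.4.1, it contains some $s\in S$. Since $\neg s\le z$, we get $z\vee v=1$ for some $v\in I$. Hence $1\in I$. ∎
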